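\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.04in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Sing}{\operatorname{Sing}}
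\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tF}{F^{\pitchfork}}

\begin{document}

\title[Equisingular loci of arbitrary codimension]{Equisingular loci of arbitrary codimension and the vanishing cohomology of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a component of the singular locus of a hypersurface $\{f=0\}\subset\bP^n$, of any codimension $c$, along which the Hessian of $f$ has rank at most one. We show that either the transversal Milnor fiber degenerates in codimension at most $c+1$ in $Y$, or $Y$ is a complete intersection and $f$ is a quasi-homogeneous polynomial in its equations. No other assumption is made on the transversal singularity. If the vertical monodromy is finite, or the transversal singularities are semi-quasi-homogeneous, then $c+1$ can be replaced by the optimal bound $2$. We deduce Hartshorne's complete intersection conjecture for such equisingular loci, in the larger range $\dim Y>n/2$, and we compute the integral Milnor fiber cohomology in the degrees controlled by the top-dimensional strata.
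\end{abstract}

\maketitle

\section{Introduction}

At a general point of its singular locus, a hypersurface is a family of isolated singularities with constant Milnor number. The Milnor fibers \cite{Mi} of this family define a local system, whose \emph{vertical monodromy} was used by Siersma \cite{Si} to bound the homology of the Milnor fiber at a special point. Maxim, P\u{a}unescu and Tib\u{a}r \cite{MPT} treated singular loci of any dimension $s$. For the Milnor fiber $F$ of a germ on $\bC^{n+1}$ they obtained inclusions
\begin{equation}\label{mpt}
\widetilde H^{n-s}(F)\hookrightarrow\bigoplus_i\widetilde H^{n-s}(\tF_i)^{A_i}\subset\bigoplus_i\widetilde H^{n-s}(\tF_i),
\end{equation}
where $\tF_i$ and $A_i$ are the transversal Milnor fiber and the vertical monodromy of the $i$-th stratum of dimension $s$. They also showed that if the next strata have dimension at most $s-k$, then the lowest $k-1$ groups are determined by these local systems alone.

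This leads to a geometric question. Which singular loci, transversal singularities and monodromies can occur when there is such a gap between the strata? The obvious examples are the compositions $f=h(g_1,\dots,g_c)$, where $h$ has an isolated singularity. At one extreme, L\^e and Massey \cite{LM} characterized the $\mu$-constant families over a smooth base by their lowest Betti number. For an ordinary transversal type, the locus of degeneration was studied by Kerner--N\'emethi \cite{KN} and Kazarian--Kerner--N\'emethi \cite{KKN}. Aluffi \cite{Al} found numerical restrictions on smooth singular schemes. There is also a parallel problem for foliations, where compact Kupka components tend to be complete intersections; see Cerveau--Lins Neto \cite{CL}, Brunella \cite{Br} and, in higher codimension, \cite{CCF}. A Kupka component has an analytically constant transversal type from the start, whereas a $\mu$-constant family can have moduli.

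\medskip

In this paper we show that, for homogeneous polynomials whose Hessian has rank at most one along the singular locus, a large gap forces $f$ to be a composition. We first fix the notation.

Let $f\in\bC[x_0,\dots,x_n]$ be reduced and homogeneous of degree $d$. Let $\Sigma\subset X:=\bC^{n+1}$ be its critical locus, and put $V=\{f=0\}\subset\bP^n$. Fix an irreducible component $Y$ of $\Sing V$, of codimension $c$ in $\bP^n$. Let $Z\subset\Sigma$ be the cone over $Y$, and let $s=\dim Z=n+1-c$. We call a point of $Z\setminus\{0\}$ \emph{equisingular} if, near that point, $\Sigma$ is smooth and $f$ is a $\mu$-constant family of isolated singularities along $\Sigma$. Let $U\subset Z$ be the set of equisingular points, and put
\[
e:=\dim Z-\dim(Z\setminus U).
\]
Thus $e$ is the codimension in $Y$ of the locus of degeneration, and $e=\dim Y+1$ if that locus is empty. By the vertical monodromy we mean the action of $\pi_1(U)$ on $\widetilde H^{c-1}(\tF)$.

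Let $\rho$ be the rank of the Hessian of $f$ at a general point of $Z$. The condition $\rho\le1$ holds for every transversal singularity of multiplicity at least three, and for its suspension by one square. We say that $f$ is \emph{composite along $Y$} if
\[
f=h(g_1,\dots,g_c),
\]
where $g_1,\dots,g_c$ are homogeneous generators of the ideal of $Y$, and $h$ is a quasi-homogeneous polynomial with an isolated singularity.

\begin{theorem}\label{A}
If $\rho\le1$ and $e\ge c+2$, then $f$ is composite along $Y$.
\end{theorem}

For smaller gaps we have the following criterion. Its condition (c) is spelled out in Definition \ref{sqh}.

\begin{theorem}\label{B}
Assume that $\rho\le1$ and $e\ge3$. The following are equivalent:
\begin{itemize}
\item[(a)] the vertical monodromy has finite image;
\item[(b)] the vertical monodromy is trivial;
\item[(c)] $f$ is semi-quasi-homogeneous along $U$;
\item[(d)] $f$ is composite along $Y$.
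\end{itemize}
\end{theorem}

Part of this rigidity holds with no assumption on the Hessian: topological equisingularity implies analytic triviality.

\begin{theorem}\label{C}
Assume that $e\ge c+2$, or that $e\ge3$ and the vertical monodromy has finite image. Then there is a quasi-homogeneous polynomial $h(y_1,\dots,y_c)$ with an isolated singularity such that $f=h(y)$ in suitable local analytic coordinates $(t,y)$ at every point of $U$.
\end{theorem}

Hartshorne \cite{Hs} conjectured that a smooth subvariety of $\bP^n$ of dimension greater than $2n/3$ is a complete intersection. For equisingular loci, Theorem \ref{A} gives this conclusion in a larger range, and it also determines the hypersurface.

\begin{corollary}\label{D}
Assume that $Y$ is a smooth connected component of $\Sing V$, that the transversal Milnor number is constant along $Y$, and that $\rho\le1$. If $\dim Y>n/2$, then $Y$ is a complete intersection and $f$ is composite along $Y$.
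\end{corollary}

Under the corresponding hypotheses on the strata, both inclusions in \eqref{mpt} are equalities, and the next groups vanish over $\bZ$ (Corollary \ref{coh}).

\medskip

The proofs have three steps. In \S\ref{s3} we filter the Koszul complex of $df$ by M.~Saito's microlocal $V$-filtration. When the monodromy is finite, the differentials which compute the Jacobian ring are $1$-forms of negative degree, so they vanish. In \S\ref{s4} we lift transversal coordinates to the formal neighborhood of $Y$, and then to polynomials. The use of formal functions to produce equations is classical; compare \cite{HM,Fa}. In \S\ref{s5} we show that semi-quasi-homogeneous principal parts cannot vary. Saito's vanishing theorem allows us to extend their Kodaira--Spencer map to the ambient tangent bundle, and this forces the map to be zero.

The examples in \S\ref{s7} show that the bound $e\ge3$ is optimal, and that some hypothesis on $\rho$ is needed. We do not settle the case $\rho=2$. We also do not decide whether the conditions of Theorem \ref{B} hold automatically for $3\le e\le c+1$. Homogeneity is used throughout.

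\section{Preliminaries}

In this section we collect facts about slicing, about sections of negative degree, and about the microlocal $V$-filtration.

\subsection{Equisingular points and slicing}
Let $\Sigma$ be smooth at a point of $Z$. We call local coordinates $(t,y)=(t_1,\dots,t_s,y_1,\dots,y_c)$ \emph{adapted} if $\Sigma=\{y=0\}$. The following are equivalent; see \cite{LS} and \cite[\S2]{LM}.
\begin{itemize}
\item[(i)] The vanishing cycles $\varphi_f\bZ_X[n]$ are locally of the form $\cL[s]$, for a local system $\cL$ on $\Sigma$.
\item[(ii)] In some adapted coordinates, and then in all of them, the germs $f(t,\cdot)$ have an isolated singularity with constant Milnor number $\mu$.
\end{itemize}
In this case $\cL$ has stalk $\widetilde H^{c-1}(\tF)\cong\bZ^\mu$. By (i), the set $U$ is dense, Zariski open and $\bC^*$-invariant in $Z$.

\begin{lemma}\label{slice}
Let $2\le k\le e$, and let $\Lambda\subset X$ be a general linear subspace of dimension $c+k$. Then $U\cap\Lambda$ is the punctured cone over a smooth connected projective variety of dimension $k-1$. It consists of equisingular points of $f|_\Lambda$. The map $\pi_j(U\cap\Lambda)\to\pi_j(U)$ is bijective for $j<k-1$ and surjective for $j=k-1$.
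\end{lemma}

\begin{proof}
The subspace $\Lambda$ is transversal to $U$ and meets $Z\setminus U$ only at $0$. The first two claims follow from Bertini's theorem and from (ii). The last one follows from the Lefschetz theorem for the smooth quasi-projective variety $U/\bC^*$, see \cite[II.1.2]{GM}.
\end{proof}

The lemma also holds if $U$ is replaced by an invariant Zariski open subset whose complement in $Z$ has codimension at least $k$. We say that we are in the \emph{compact case} if $U=Z\setminus\{0\}$ and $\dim Y\ge2$. When $e\ge3$, slicing with $k=3$ leads to the compact case.

\subsection{Sections of negative degree}
Let $\eta=\sum x_i\partial/\partial x_i$ be the Euler field. A function or a form has \emph{degree} $k\in\bQ$ if it is an eigenvector of the Lie derivative $L_\eta$ with eigenvalue $k$. This also makes sense on a finite unramified covering $\widetilde U\to U$, on which a finite cover of $\bC^*$ acts. We reserve the word \emph{weight} for quasi-homogeneous gradings.

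\begin{lemma}\label{neg}
Let $e\ge3$, and let $\widetilde U\to U$ be a finite unramified covering.
\begin{itemize}
\item[(a)] Holomorphic functions and $1$-forms of negative degree on $\widetilde U$ vanish.
\item[(b)] In the compact case, $H^1(\widetilde U,\cO)$ vanishes in negative degrees.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero function or $1$-form has nonzero restriction to a general slice. So we may assume that we are in the compact case and that $\widetilde U$ is connected. Then $\widetilde U$ is the complement of the zero section in a line bundle $L^{-1}$ on a finite unramified cover $\widetilde Y$ of $Y$, where $L^r$ is the pullback of $\cO(1)$ for some $r\ge 1$. The functions of degree $k/r$ form the sheaf $L^k$. The $1$-forms of that degree form an extension of $L^k$ by $\Omega^1_{\widetilde Y}\otimes L^k$. Since $\dim\widetilde Y\ge2$, the Kodaira--Akizuki--Nakano theorem gives $H^0(L^k)=H^1(L^k)=H^0(\Omega^1_{\widetilde Y}\otimes L^k)=0$ for $k<0$.
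\end{proof}

\subsection{The microlocal $V$-filtration}\label{micro}
We follow \cite{S2} and \cite[\S1.3]{S3}. Let $\sigma$ be the coordinate on the target of $f$, and let $\partial=\partial_\sigma$. The sheaf $\cB=\cO_X[\partial,\partial^{-1}]$ carries the actions
\begin{equation}\label{act}
\partial_{x_i}(a\partial^k)=(\partial_{x_i}a)\partial^k-(\partial_{x_i}f)a\partial^{k+1},\qquad
\sigma(a\partial^k)=fa\partial^k-ka\partial^{k-1}.
\end{equation}
It has the filtration $F_p\cB=\bigoplus_{k\le p}\cO_X\partial^k$, and a decreasing filtration $V$ by $\mathcal D_X$-submodules, indexed discretely by $\bQ$. They have the following properties.
\begin{itemize}
\item[(V1)] $F_0\cB\subset V^0\cB$, and $\partial$ maps $F_pV^\beta\cB$ bijectively onto $F_{p+1}V^{\beta-1}\cB$.
\item[(V2)] Up to a shift of $F$, the filtered module $(\Gr_V^\beta\cB,F)$ is the $\exp(-2\pi i\beta)$-eigenpart of the mixed Hodge module of vanishing cycles.
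\item[(V3)] On $\Gr_V^\beta\cB$, the operator $\partial\sigma-\beta$ is a nonzero multiple of the logarithm of the unipotent part of the Milnor monodromy.
\end{itemize}

The group $\bC^*$ acts on $\cB$, with $\partial$ of degree $-d$, and it preserves $F$ and $V$. By \eqref{act} and Euler's identity $\eta(f)=d\cdot f$, the infinitesimal generator of this action is $\eta+d\,\partial\sigma$. On the de Rham complex $\DR(\cB)=\Omega_X^\bullet\otimes\cB$, the generator is therefore
\begin{equation}\label{gen}
L_\eta+d\,\partial\sigma,
\end{equation}
where $L_\eta$ is the Lie derivative defined by the $\mathcal D_X$-module structure.

\section{Analytic triviality via vanishing cycles}\label{s3}

In this section we prove Theorem \ref{C}. Let $J\subset\cO_X$ be the Jacobian ideal of $f$.

\begin{lemma}\label{finite}
If $e\ge c+2$, then $\pi_1(U)$ is finite.
\end{lemma}

\begin{proof}
Apply Lemma \ref{slice} with $k=c+2$. The slice $U\cap\Lambda$ is a $\bC^*$-bundle over a smooth variety $Y'\subset\bP^{2c+1}$ of dimension $c+1$. By the Barth--Larsen theorem \cite{BL}, $Y'$ is simply connected. Hence $\pi_1(U\cap\Lambda)$ is the cokernel of the map $H_2(Y')\to\bZ$ given by the hyperplane class. This cokernel is finite, and it surjects onto $\pi_1(U)$.
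\end{proof}

\begin{proposition}\label{length}
Assume that $e\ge3$ and that the vertical monodromy has finite image. Then, along $U$, the sheaf $\cO_X/J$ has a filtration whose graded pieces are locally free $\cO_U$-modules of total rank $\mu$.
\end{proposition}

\begin{proof}
We work on $X\setminus(\Sigma\setminus U)$. There the Hodge module of vanishing cycles is the direct image of an admissible variation of mixed Hodge structure on $U$, see \cite[Theorem 3.27]{S1}. Its local system becomes trivial on a finite covering $\widetilde U$. By the theorem of the fixed part \cite{SZ,S1}, the variation is constant on $\widetilde U$. So the Hodge filtration is flat, and its graded pieces are flat bundles which become trivial on $\widetilde U$.

The vertical monodromy around a $\bC^*$-orbit is the $\pm d$-th power of the Milnor monodromy. The latter therefore has finite order, and $\partial\sigma=\beta$ on $\Gr_V^\beta\cB$ by (V3).

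Consider the complex of $\cO_X$-modules
\[
K=\Gr^F_{-n-1}\DR(\cB),\qquad K^j=\Omega_X^j\,\partial^{\,j-n-1}.
\]
Its differential is $-df\wedge\partial$, so its top cohomology sheaf is $\Omega_X^{n+1}\otimes\cO_X/J$. The filtration $V$ induces a $\bC^*$-invariant filtration of $K$ by complexes of $\cO_X$-modules. We have $K=V^\beta K$ for $\beta\ll0$, and
\[
\Gr_V^\beta K=\Gr^F_{-n-1}\DR(\Gr_V^\beta\cB).
\]
By (V2), this complex is naturally quasi-isomorphic to a graded piece of the de Rham complex of our variation on $U$, shifted by $c$. That graded piece has zero differential, because the Hodge filtration is flat. Hence
\begin{equation}\label{E1}
\mathcal H^{n}(\Gr_V^\beta K)=\Omega_U^{s-1}\otimes E'_\beta,\qquad
\mathcal H^{n+1}(\Gr_V^\beta K)=\Omega_U^{s}\otimes E_\beta,
\end{equation}
where $E_\beta$ and $E'_\beta$ are Hodge graded pieces of the $\exp(-2\pi i\beta)$-eigenbundle. By (V1), each Hodge graded piece of each eigenbundle occurs exactly once among the $E_\beta$, for $\beta\in\bQ$. Thus
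\[
\sum_\beta\operatorname{rank}E_\beta=\mu.
\]
Since $\eta$ is tangent to $U$, the identifications \eqref{E1} commute with $L_\eta$. On the right-hand sides, $L_\eta$ is the Lie derivative of forms with values in a flat bundle. By \eqref{gen}, the $\bC^*$-action on the sheaves \eqref{E1} is generated by $L_\eta+d\beta$.

We claim that, in the spectral sequence of $(K,V)$, all differentials from total degree $n$ to total degree $n+1$ vanish. Assume this for the earlier pages. A differential on the next page goes from a quotient of $\Omega_U^{s-1}\otimes E'_\beta$ to $\Omega_U^s\otimes E_{\beta'}$, for some $\beta'>\beta$. It is $\cO_U$-linear, so it is the wedge product with a section
\[
\omega\in H^0\bigl(U,\Omega_U^1\otimes\mathcal Hom(E'_\beta,E_{\beta'})\bigr).
\]
It is also $\bC^*$-equivariant, which means that $L_\eta\omega=-d(\beta'-\beta)\,\omega$. In flat frames on $\widetilde U$, the entries of $\omega$ are $1$-forms of negative degree. They vanish by Lemma \ref{neg}(a), and this proves the claim.

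Therefore $\Gr_V^\beta(\Omega_X^{n+1}\otimes\cO_X/J)=\Omega_U^s\otimes E_\beta$ for every $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{finite}, Proposition \ref{length} applies under either hypothesis. In adapted coordinates, let $J_y\subset J$ be the ideal generated by the derivatives $\partial f/\partial y_j$. Since the Milnor number is constant, $\cO_X/J_y$ is a free $\bC\{t\}$-module of rank $\mu$. By Proposition \ref{length}, its quotient $\cO_X/J$ has rank at least $\mu$. Hence $J=J_y$.

It follows that there are vector fields $\partial/\partial t_i-\sum_ja_{ij}\,\partial/\partial y_j$, for $1\le i\le s$, which annihilate $f$. Composing their flows gives adapted coordinates in which $f=h(y)$. The right equivalence class of $h$ is locally constant on the connected set $U$, so it is constant. Euler's identity gives $f\in J$, and thus $h$ lies in its own Jacobian ideal. By K.~Saito's theorem \cite{KS}, $h$ is quasi-homogeneous in suitable coordinates.
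\end{proof}

By \cite{KS}, we may moreover take $h$ of weight $1$ in variables of weights $0<w_i\le1/2$, with exactly $\rho$ of the weights equal to $1/2$.

\section{Factorization via formal functions}\label{s4}

In this section we show that $f$ is composite as soon as its transversal singularities have a constant quasi-homogeneous principal part.

\subsection{The filtration by weights}

\begin{definition}\label{sqh}
We say that $f$ is \emph{semi-quasi-homogeneous along $U$} if there are rational weights $0<w_1,\dots,w_c\le1/2$ with the following property. Around each point of $U$ there are adapted coordinates in which
\begin{equation}\label{pres}
f(t,y)=h_t(y)+(\text{terms of weight}>1\text{ in }y),
\end{equation}
where $h_t$ is quasi-homogeneous of weight $1$ and has an isolated singularity. We say that the \emph{principal part is constant} if we can take $h_t=h$ for a single polynomial $h$.
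\end{definition}

Since $h_t$ has an isolated singularity, its quadratic part is nondegenerate in the variables of weight $1/2$. So there are exactly $\rho$ such variables. A presentation \eqref{pres} restricts to a presentation of the same kind on any submanifold transversal to $U$.

Let $W^\gamma\subset\cO_X$ be the ideal generated by the monomials in $y$ of weight at least $\gamma$.

\begin{lemma}\label{W}
The ideals $W^\gamma$ do not depend on the presentation \eqref{pres}.
\end{lemma}

\begin{proof}
Let $(t',y')$ give a second presentation. We must show that $y_i'\in W^{w_i}$, and it is enough to check this on each slice $t=\mathrm{const}$. On such a slice, $f$ is an isolated singularity which is semi-quasi-homogeneous both in $y$ and in $y'$. The claim is then \cite[Theorem 2.1]{GHP}. We recall the reason. The filtration by weights on the Milnor algebra is the $V$-filtration shifted by $\sum w_i$, so it is intrinsic. For $\gamma\le1/2$, the ideal $W^\gamma$ contains the Jacobian ideal, so it is intrinsic as well.
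\end{proof}

In particular, $W$ is $\bC^*$-invariant. It is cofinal with the powers of the ideal $I$ of $U$. We put
\[
\cA=\bigoplus_\gamma\cA_\gamma,\qquad\cA_\gamma=W^\gamma/W^{>\gamma},
\]
and we denote by $\bar f\in\cA_1$ the class of $f$. Locally, $\cA=\cO_U[y_1,\dots,y_c]$ and $\bar f=h_t$.

\begin{lemma}\label{aut}
Let $h$ be quasi-homogeneous of weight $1$ with an isolated singularity. Assume that all $w_i\le1/2$, with at most one equality. Then no nonzero vector field of weight $0$ annihilates $h$. Consequently, the group $G$ of graded automorphisms of $\bC[y]$ which fix $h$ is finite.
\end{lemma}

\begin{proof}
The derivatives $h_i=\partial h/\partial y_i$ form a regular sequence. So the module of vector fields annihilating $h$ is generated by the fields $h_i\,\partial/\partial y_j-h_j\,\partial/\partial y_i$, for $i\ne j$. These have weights $1-w_i-w_j>0$. Thus the linear algebraic group $G$ has zero Lie algebra.
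\end{proof}

\subsection{Construction of the equations}

\begin{proposition}\label{comp}
Assume that $\rho\le1$, that $e\ge3$, and that $f$ is semi-quasi-homogeneous along $U$ with constant principal part $h$. Then $f=h(g_1,\dots,g_c)$, where the $g_i$ are homogeneous of degrees $dw_i$ and generate the ideal of $Y$.
\end{proposition}

\begin{proof}
The local graded isomorphisms $\cO_U[y]\to\cA$ which send $h$ to $\bar f$ form a principal $G$-covering $\widetilde U\to U$. We pull back the sheaves $\cO_X/W^\gamma$ to $\widetilde U$. There we have global sections $\bar y_i\in\cA_{w_i}$ such that $\cA=\cO_{\widetilde U}[\bar y]$ and $\bar f=h(\bar y)$.

The Euler field acts on $\cA$ as a derivation, and $\eta(\bar f)=d\cdot\bar f$. Hence the vector field $\sum_i(\eta(\bar y_i)-dw_i\bar y_i)\,\partial/\partial\bar y_i$ has weight $0$ and annihilates $h$. It vanishes by Lemma \ref{aut}. So $\bar y_i$ has degree $dw_i$, and
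\begin{equation}\label{free}
\text{$\cA_\gamma$ is a free $\cO_{\widetilde U}$-module with a basis of degree $d\gamma$.}
\end{equation}
By Lemma \ref{neg}(a), applied to leading terms, we obtain the following fact.
\begin{equation}\label{zero}
\text{A formal function of degree $d\gamma$ along $\widetilde U$ which lies in $W^{>\gamma}$ is zero.}
\end{equation}

\smallskip
\noindent\emph{Step 1: formal coordinates.} In Steps 1 and 2 we assume that we are in the compact case. We lift $\bar y_i$ successively to sections of $W^{w_i}/W^{>\gamma}$ of degree $dw_i$. The obstruction at the level $\gamma>w_i$ lies in the part of degree $dw_i$ of $H^1(\widetilde U,\cA_\gamma)$. This part vanishes by \eqref{free} and Lemma \ref{neg}(b).

We obtain formal functions $\hat y_i$ along $\widetilde U$, of degree $dw_i$, with leading terms $\bar y_i$. By \eqref{zero} they are unique, so $\hat y=(\hat y_1,\dots,\hat y_c)$ is $G$-equivariant. Again by \eqref{zero}, we have $f=h(\hat y)$.

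\smallskip
\noindent\emph{Step 2: the formal coordinates are polynomials.} Let $p\in\bC[y]^G$ be quasi-homogeneous. Then $p(\hat y)$ descends to a homogeneous formal function along $U$. In other words, it is a section of some $\cO(k)$ on the formal completion of $\bP^n$ along $Y$.

Since $Y$ is connected and has positive dimension, every formal rational function along $Y$ is a rational function on $\bP^n$, by Hironaka--Matsumura \cite{HM}. Thus $p(\hat y)$ is a rational section of $\cO(k)$ whose polar divisor does not meet $Y$. Every hypersurface meets $Y$, so $p(\hat y)$ is a polynomial. These polynomials define a morphism $q:X\to\bC^c/G$, which is equivariant for a finite cover of $\bC^*$.

Choose a point of $\widetilde U$ over some $z\in U$, and regard the $\hat y_i$ as elements of $\widehat\cO_{X,z}$. Then $\Spec\bC[x][\hat y]$ is an irreducible component of the finite $X$-scheme $X\times_{\bC^c/G}\bC^c$. Let $X'$ be the normalization of this component.

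For every $z'\in U$, the map $q$ lifts to $\bC^c$ over $\Spec\widehat\cO_{X,z'}$. The points of the fiber product over the generic point of $\Spec\widehat\cO_{X,z'}$ are the $G$-translates of this lift, so they are all rational. Normalization commutes with completion. Hence $X'\times_X\Spec\widehat\cO_{X,z'}$ is a disjoint union of copies of $\Spec\widehat\cO_{X,z'}$, and $X'\to X$ is \'etale over $U$.

The branch locus of $X'\to X$ is a cone. By the Zariski--Nagata purity theorem it is empty or a hypersurface. It does not meet $U$, so it is empty. As $X$ is simply connected, $X'=X$. Thus the $\hat y_i$ are homogeneous polynomials $g_i$ at the chosen point, and hence along its connected component in $\widetilde U$.

We have $f=h(g)$, and the $g_i$ generate $I$ along $U$. So $Y$ is a connected component of the scheme $\{g_1=\dots=g_c=0\}\subset\bP^n$. This scheme is connected because $c<n$. It is therefore equal to $Y$. It is a complete intersection, so the $g_i$ generate the homogeneous ideal of $Y$.

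\smallskip
\noindent\emph{Step 3: the general case.} Take a general slice $\Lambda$ with $k=3$ in Lemma \ref{slice}. Steps 1 and 2 apply to $f|_\Lambda$. They show that $Y\cap\bP(\Lambda)$ is a complete intersection and that $\widetilde U$ has a section over $U\cap\Lambda$. Since $\pi_1(U\cap\Lambda)\to\pi_1(U)$ is surjective, this section extends to $U$. So we may regard the $\bar y_i$ as sections on $U$.

Next, $Y$ is a complete intersection. Indeed, suppose that a general hyperplane section $Y\cap\{\ell=0\}$ is a complete intersection of positive dimension. Then $\ell$ acts surjectively on $\bigoplus_kH^1(\mathcal I_Y(k))$. This module vanishes in negative degrees, so it is zero. Hence $I_Y/\ell I_Y$ is the homogeneous ideal of the section, and Nakayama's lemma shows that $I_Y$ has $c$ generators. We apply this to successive hyperplanes.

Thus $\cO_Z$ and all the sheaves $\cO_X/I_Z^m$ are Cohen--Macaulay of dimension $s$, while $\dim(Z\setminus U)\le s-3$. By Scheja's extension theorem \cite{Sc}, restriction from $Z$ to $U$ is bijective on $H^0$ and $H^1$ of these analytic sheaves. In particular, $H^1(U,\cO_U)=0$.

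Choose $m$ and $\gamma$ such that $W^\gamma\subset I^m\subset W^{>1/2}$. By \eqref{free}, the section $\bar y_i$ lifts to a section of $\cO_X/W^\gamma$ on $U$. Its image in $\cO_X/I^m$ extends to $Z$, and then to an entire function on $X$. Let $g_i$ be the homogeneous component of degree $dw_i$ of this function. Then $g_i$ has leading term $\bar y_i$, so $f=h(g)$ by \eqref{zero}. By the uniqueness in Step 1, the restrictions $g_i|_\Lambda$ are the generators found in Step 2. By Nakayama's lemma, the $g_i$ generate $I_Y$.
\end{proof}

\section{Rigidity of the principal part via vanishing theorems}\label{s5}

In this section we prove the following result, with no assumption on the monodromy.

\begin{proposition}\label{rigid}
Assume that $\rho\le1$, that $e\ge3$, and that $f$ is semi-quasi-homogeneous along $U$. Then its principal part is constant.
\end{proposition}

\subsection{Setup and notations}
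Let $\cQ=\bigoplus_\gamma\cQ_\gamma$ be the quotient of $\cA$ by the relative Jacobian ideal of $\bar f$. It is a vector bundle on $U$, whose fibers are the Milnor algebras of the $h_t$. The Kodaira--Spencer map
\[
\kappa:T_U\to\cQ_1,\qquad\partial/\partial t_i\mapsto[\partial h_t/\partial t_i],
\]
does not depend on the coordinates.

Suppose that $\kappa=0$. Then $\partial h_t/\partial t_i=\xi_i(h_t)$ for vector fields $\xi_i$ of weight $0$ which depend holomorphically on $t$. Integrating them makes $h_t$ locally constant. Since $U$ is connected, the principal part is then constant.

It is therefore enough to prove that $\kappa=0$. This can be checked on general slices. So \emph{we assume in the rest of this section that we are in the compact case}. By GAGA, all our equivariant sheaves are then algebraic.

Choose $r\ge1$ such that all $rdw_i$ are integers, and let $\Gamma\to\bC^*$ be the $r$-fold cover. Besides its natural action on $\cA$, the group $\Gamma$ has a \emph{twisted action}. For this action, a section of $\cA_\gamma$ of degree $k$ has \emph{twisted degree} $k-d\gamma$. The twisted action fixes $\bar f$.

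\subsection{A vanishing lemma}

\begin{lemma}\label{van}
The groups $H^0(U,\cQ_1)$ and $H^1(U,\cQ_1\otimes\cA_\gamma)$, for $0<\gamma\le1/2$, vanish in negative twisted degrees.
\end{lemma}

\begin{proof}
The hypersurface $\{\bar f=1\}\subset\Spec\cA$ is a $\Gamma$-equivariant family over $U$, whose fibers are the Milnor fibers of the $h_t$. By \cite{St}, their middle cohomology is a direct sum of polarizable variations of Hodge structure. Moreover, the map $a\,dy\mapsto[a\,dy/dh_t]$ identifies $\cQ\,dy$ with the sum $E$ of the Hodge graded pieces. Here $dy=dy_1\wedge\dots\wedge dy_c$.

If $a\,dy$ has weight $\beta$, then
\[
\nabla_{\partial/\partial t_i}[a\,dy/dh_t]=[(\partial a/\partial t_i)\,dy/dh_t]-\beta\,[a\,(\partial h_t/\partial t_i)\,dy/dh_t].
\]
Since $\beta>0$, we can rescale the identification on each graded piece so that the Higgs field $\theta$ of $E$ becomes multiplication by $\kappa$.

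The algebra $\cQ$ is commutative. So multiplication embeds $\cQ_\gamma$ in the kernel of the Higgs field of $\mathcal End(E)$. This embedding is split by evaluation on $dy$. Consequently, each of the bundles $\cS=\cQ_1$ and $\cS=\cQ_1\otimes\cQ_\gamma$ has the following property.
\begin{itemize}
\item[$(*)$] $\cS$ is an equivariant direct summand of the Higgs bundle $\mathcal E$ of a $\Gamma$-equivariant sum of polarizable variations, and $\theta(\cS)=0$.
\end{itemize}

We have $\cA_\gamma=\cQ_\gamma$ for $\gamma\le1/2$, unless $\rho=1$ and $\gamma=1/2$. In that case, let $z$ be the variable of weight $1/2$. The kernel of $\cA_{1/2}\to\cQ_{1/2}$ is generated by $(\partial_zh_t)/(\partial_z^2h_t)^{1/2}$. This section is well defined up to sign, and it has twisted degree $0$. So the kernel is an equivariant flat line bundle with monodromy in $\{\pm1\}$, and its tensor product with $\cQ_1$ satisfies $(*)$.

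It remains to show that $(*)$ implies the vanishing of $H^0(U,\cS)$ and $H^1(U,\cS)$ in negative twisted degrees. By Bloch--Gieseker \cite[Theorem 4.1.10]{La}, there is a finite surjection $Y'\to Y$, with $Y'$ smooth, on which $\cO(1)$ has an $r$-th root $L$. Let $U'$ be the complement of the zero section in $L^{-1}$. The map $U'\to U$ is finite, flat and $\Gamma$-equivariant. The trace shows that pullback by this map is injective on coherent cohomology.

The group $\Gamma$ acts freely on $U'$, so the variations and the bundle $\cS$ descend to $Y'$. There, $(*)$ shows that $\cS$, placed in degree $0$, is a direct summand of the Higgs complex
\[
C=[\mathcal E\to\mathcal E\otimes\Omega^1_{Y'}\to\mathcal E\otimes\Omega^2_{Y'}\to\cdots].
\]
Saito's vanishing theorem \cite[Proposition 2.33]{S1} gives $\bH^i(Y',C\otimes L^k)=0$ for $k<0$ and $i<\dim Y'$. Hence $H^i(Y',\cS\otimes L^k)=0$ for $k<0$ and $i=0,1$.
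\end{proof}

\subsection{Extension of the Kodaira--Spencer map}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $P$ be the smooth variety of polynomials of weight $1$ with an isolated singularity. Let $\cM$ be the quotient stack of $P$ by the group of graded automorphisms of $\bC[y]$. By Lemma \ref{aut}, $\cM$ is a smooth Deligne--Mumford stack. Its tangent space at $h$ is the part of weight $1$ of the Milnor algebra of $h$.

The pair $(\cA,\bar f)$, with the twisted action, defines a morphism
\[
b:[U/\Gamma]\to\cM.
\]
The bundle $b^*T_\cM$ is $\cQ_1$ with the twisted action, and the differential of $U\to\cM$ is $\kappa$.

Let $U_\gamma$ be the thickening of $U$ in $X$ defined by $W^{>\gamma}$, with the natural action of $\Gamma$. It is a square-zero extension of the preceding thickening, with ideal $\cA_\gamma$. We extend $b$ successively to the stacks $[U_\gamma/\Gamma]$, for $0<\gamma\le1/2$. Since $\cM$ is a smooth Deligne--Mumford stack, the local extensions at each stage form a torsor under $b^*T_\cM\otimes\cA_\gamma$. The obstruction therefore lies in
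\[
H^1(U,\cQ_1\otimes\cA_\gamma)^\Gamma,
\]
where the action is twisted on the first factor and natural on the second. This is the part of twisted degree $-d\gamma$, which vanishes by Lemma \ref{van}.

Thus $b$ extends to $[U_{1/2}/\Gamma]$. All weights are at most $1/2$, so $W^{>1/2}\subset I^2$. Hence $U_{1/2}$ contains the first infinitesimal neighborhood of $U$ in $X$. The differential of the extension is an equivariant homomorphism
\[
\widetilde\kappa:T_X|_U\to\cQ_1
\]
which restricts to $\kappa$ on $T_U$. The bundle $T_X|_U$ is generated by the fields $\partial/\partial x_i$, which have degree $-1$. Their images have twisted degree $-1$, so they vanish by Lemma \ref{van}. Therefore $\widetilde\kappa=0$, and $\kappa=0$.
\end{proof}

\section{End of the proofs and Milnor fiber cohomology}\label{s6}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (b)$\Rightarrow$(a) is clear. Theorem \ref{C} gives (a)$\Rightarrow$(c). Propositions \ref{rigid} and \ref{comp} give (c)$\Rightarrow$(d).

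Assume (d). The $g_i$ generate the ideal of $Z$, so $g=(g_1,\dots,g_c)$ is a submersion along $U$. Near $U$ we then have $\varphi_f\bZ_X=g^*\varphi_h\bZ_{\bC^c}$. Since $g(U)=\{0\}$, the local system $\cL$ is constant. This is (b).
\end{proof}

Theorem \ref{A} follows from Lemma \ref{finite} and Theorem \ref{B}. In Corollary \ref{D} we have $e=\dim Y+1$, and $\dim Y>n/2$ means that $\dim Y\ge c+1$. So the corollary is a special case of Theorem \ref{A}.

\medskip

We now return to \eqref{mpt}. Let $s=\dim\Sigma$ and $c=n+1-s$, and let $F$ be the Milnor fiber of $f$ at the origin. Fix a $\bC^*$-invariant algebraic Whitney stratification of $\Sigma$ for which the vanishing cycles are constructible. Let $\Sigma_{s,i}$ be its strata of dimension $s$, with closures $Z_i$ and transversal Milnor numbers $\mu_i$.

\begin{corollary}\label{coh}
Let $3\le k\le s$. Assume that there are no strata of dimension strictly between $s-k$ and $s$, and that the Hessian of $f$ has rank at most one along each $Z_i$. If $k\le c+1$, assume in addition that condition {\rm(a)} or {\rm(c)} of Theorem \ref{B} holds for each $Z_i$. Then both inclusions in \eqref{mpt} are equalities, and
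\[
\widetilde H^{n-s}(F;\bZ)\cong\bigoplus_i\bZ^{\mu_i},\qquad
\widetilde H^{n-s+j}(F;\bZ)=0\quad\text{for }1\le j\le k-2.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1(b)]{MPT}, for $0\le j\le s-2$ the group $\widetilde H^{n-s+j}(F)$ is the hypercohomology in degree $j-s$ of $\varphi_f\bZ_X[n]$ on the union of the strata of dimension at least $s-j-1$. For $j\le k-2$, only the strata $\Sigma_{s,i}$ occur. So
\[
\widetilde H^{n-s+j}(F)\cong\bigoplus_iH^j(\Sigma_{s,i};\cL_i).
\]
Each $\Sigma_{s,i}$ consists of equisingular points, so $e\ge k$ for $Z_i$. By Theorems \ref{A} and \ref{B}, the local system $\cL_i$ is constant and $Z_i$ is a complete intersection.

A general slice of $\Sigma_{s,i}$ of dimension $k$ is a punctured isolated complete intersection singularity. It is $(k-2)$-connected by Hamm's theorem \cite{Ha}. By Lemma \ref{slice}, the stratum $\Sigma_{s,i}$ is also $(k-2)$-connected, and the formulas follow.
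\end{proof}

\section{Examples}\label{s7}

In this section we illustrate the results and test their hypotheses.

\begin{example}
Let $h$ be quasi-homogeneous with an isolated singularity. Let $g_1,\dots,g_c$ be forms of degrees $dw_i$ which define a smooth complete intersection $Y$ of positive dimension. Then $f=h(g)$ is equisingular along all of $Y$. The polynomials $x^p+(y^2+z^2+u^2)^q$ of \cite[Example 6.5]{MPT} are weighted versions of this construction. By Corollary \ref{D}, there are no other homogeneous examples with $\rho\le1$ and $\dim Y>n/2$.
\end{example}

\begin{example}
Assume that $f$ is semi-quasi-homogeneous along $U$, with $\rho\le1$ and $\dim Y\ge2$. If $e\ge3$, then Propositions \ref{rigid} and \ref{comp} show that the numbers $dw_i$ are integers and that $\deg Y=d^c\,w_1\cdots w_c$. For the simple elliptic weights $(1/3,1/3,1/3)$, for instance, the transversal type must degenerate in codimension at most two unless $3\mid d$ and $\deg Y=d^3/27$. It must also do so whenever the $j$-invariant of the transversal cubic is not constant.
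\end{example}

\begin{example}
Let $f$ be the discriminant of binary cubics. Then $Y\subset\bP^3$ is the twisted cubic, and the transversal singularity is an ordinary cusp at each of its points. Thus $\rho=1$ and $e=2$. Conditions (a) and (c) of Theorem \ref{B} hold, the first because $\pi_1(U)=\bZ/3$. However, $Y$ is not a complete intersection. So the bound $e\ge3$ is optimal. Adding variables which do not occur in $f$ gives such examples with $\dim Y$ arbitrarily large.
\end{example}

\begin{example}
The determinant of a symmetric $3\times3$ matrix is transversally Morse along the Veronese surface in $\bP^5$. Here $e=3$, $\rho=3$ and $\pi_1(U)=\bZ/2$. The Pfaffian of a skew-symmetric $6\times6$ matrix is transversally Morse along the Grassmannian $G(2,6)\subset\bP^{14}$. Here $c=\rho=6$ and $e=9\ge c+2$. Neither singular locus is a complete intersection. So the hypothesis on $\rho$ cannot be dropped from Theorem \ref{B} or from Theorem \ref{A}, although Theorem \ref{C} applies to both examples.
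\end{example}

\end{document}
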